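\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathrel{\mathcal R}}
\newcommand{\Sr}{\mathrel{\mathcal S}}
\newcommand{\T}{\mathrel{\mathcal T}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\spp}{\mathbf{sp}}
\newcommand{\wpp}{\mathbf{wp}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\tp}[1]{\xmapsto{#1}}
\newcommand{\fn}{\mathrm{fn}}
\newcommand{\nm}{\mathrm{n}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\ap}[1]{\langle #1\rangle}
\newcommand{\C}{\mathcal C}
\newcommand{\get}{\mathsf{get}}
\newcommand{\set}{\mathsf{set}}
\newcommand{\eqdef}{\triangleq}

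\title{Up-to techniques for higher-order languages via open states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Madiot, Pous and Sangiorgi translate the $\pi$-calculus, the call-by-name
$\lambda$-calculus and a call-by-value $\lambda$-calculus with references
into first-order transition systems. They show that the translations are
fully abstract, and that the up-to techniques specific to each language lie
below the companion and can therefore be combined freely.

We give a simpler proof, for the same transition systems and the same
techniques. In the $\lambda$-calculi, every technique is an instance of one
operation: substituting a state into an open state. One lemma describes the
transitions of the result, and one argument then covers all the techniques,
both calculi, and both strong and weak bisimilarity. In the $\pi$-calculus,
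one lemma removes the name counters of the translation from the rest of the
proof.
\end{abstract}

\section{Introduction}

An up-to technique allows one to prove two programs bisimilar using a relation
much smaller than a bisimulation. On first-order labelled transition systems
(LTSs), whose labels are compared only for equality, the functions below the
\emph{companion} form a class of sound techniques that is closed under union
and composition~\cite{Pou16}. Madiot, Pous and Sangiorgi~\cite{MPS21} make this
class available for three richer languages, by translating each of them into
a first-order LTS. Their result can be summarised as follows; the precise
definitions are recalled in the body of the paper.

\begin{theorem}[Madiot, Pous and Sangiorgi]\label{t:main}\leavevmode
\begin{enumerate}
\item The translation of the $\pi$-calculus is fully abstract for strong and
  weak early bisimilarity. Injective substitution, weakening, strengthening
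  and the context functions of the operators are below the strong and the
  weak companion, sums being guarded in the weak case.
\item The translation of the call-by-name $\lambda$-calculus is fully abstract
  for strong and weak environmental bisimilarity, on finite environments.
  Weakening, strengthening, up-to-context and up-to-evaluation-context are
  below both companions.
\item For the imperative call-by-value $\lambda$-calculus, these four
  techniques and up-to-store are below both companions, and weak bisimilarity
  is contextual equivalence.
\end{enumerate}
\end{theorem}

In~\cite{MPS21}, part~1 is Lemma~3.2 with Theorems~3.3, 3.6 and~3.7; part~2 is
Lemma~4.3 with Theorems~4.2 and~4.15; and part~3 is Lemma~5.2 with
Theorem~5.3. We prove all three parts, using no result of that paper.

The hardest part of the original proof concerns the up-to techniques of the
$\lambda$-calculi. Each technique is shown to progress to some combination of
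the techniques, and the progressions are assembled with a second-order
companion. The weak case also uses up-to-expansion and a theory of
quasi-deterministic LTSs. This takes nine lemmas for the pure calculus, and a
further case analysis, technique by technique, for the imperative one.
Aristiz\'abal et al.~\cite{ABLP17} follow the same scheme for control
operators, with an extra transition that signals when a state consists of
values.

The techniques depend on each other because each is a fragment of a single
operation. Call a state with free variables an \emph{observer}. Forgetting a
value, adding a value, applying a context and extending the store all consist
in substituting the tested state into an observer. Unlike its fragments, this
operation is stable under transitions, for a simple reason: in one step, an
observer either moves by itself or calls one of the tested values, and such a
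call is a visible transition of the tested state. These are the only two cases
to consider. We need no second-order companion, expansion, or extra
transition, and we never examine the transitions of an individual technique.

Several ingredients come from earlier work. Our criterion for being below the
companion is a form of the tower induction of Sch\"afer and
Smolka~\cite{SS17}, who apply it to CCS; it also follows from the description
of the companion by Parrow and Weber~\cite{PW16}. Viewing a context as a
transducer of actions is due to Larsen and Xinxin~\cite{LX90}, and composing a
program configuration with a context configuration is familiar from trace
semantics, e.g.~\cite{Lai07}. Lemma~\ref{l:settle} is our counterpart
of~\cite[Lemma~4.10]{MPS21}. The two short full abstraction arguments for the
$\lambda$-calculi are essentially those of~\cite{MPS21}. Our main contribution
is the use of observers, in Lemmas~\ref{l:obs} and~\ref{l:obs:store} and
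Proposition~\ref{p:closed}.

For the $\pi$-calculus the gain is more modest. We deal with the name counters
once, so that they do not appear in the analysis of the operators. Replication
then follows from parallel composition by the classical induction on
derivations~\cite{Mil89}, without a classification of the derivatives of a
replicated process.

Section~\ref{s:back} gives the criterion. Sections~\ref{s:pi}, \ref{s:cbn}
and~\ref{s:cbv} prove the three parts of Theorem~\ref{t:main}; the last two
are independent of Section~\ref{s:pi}.

\subsection*{Notations}
Terms and processes are taken up to $\alpha$-conversion, and substitution
avoids capture. We write $\to$ for $\tr\tau$, and $\Rightarrow$ for its
reflexive and transitive closure. A function $f$ on relations is \emph{below}
$g$ if $f(\R)\subseteq g(\R)$ for all $\R$.

\section{First-order bisimulation and the companion}\label{s:back}

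Fix an LTS. In the \emph{strong} case, an \emph{answer} of a state $y$ to a
label $\mu$ is a transition $y\tr\mu y'$. In the \emph{weak} case it is a
sequence $y\Rightarrow y'$ if $\mu=\tau$, and
$y\Rightarrow\tr\mu\Rightarrow y'$ otherwise. We say that $y$ \emph{matches}
the challenge $x\tr\mu x'$ \emph{in} $\Sr$ if it has such an answer with
$x'\Sr y'$.

\begin{definition}
The relation $\pp(\Sr)$ consists of the pairs $(x,y)$ such that $y$ matches
every transition of $x$ in $\Sr$, and $x$ matches every transition of $y$ in
$\mathcal S^{-1}$. We write $\spp$ and $\wpp$ for the strong and weak versions
of $\pp$. \emph{Bisimilarity} ($\sim$ or $\approx$) is the greatest fixed
point of $\pp$. A monotone function $f$ is \emph{compatible} if $f\circ\pp$ is
below $\pp\circ f$. The \emph{companion} $t_\pp$ is the union of all compatible
functions.
\end{definition}

Unless we say otherwise, statements and proofs apply to both cases.

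\begin{lemma}[cf.\ \cite{PW16,SS17}]\label{l:crit}
Let $\mathcal L$ be a family of relations that is stable under $\pp$ and under
arbitrary intersections (so it contains the full relation). Then:
\begin{enumerate}
\item every monotone $f$ with $f(\Sr)\subseteq{\Sr}$ for all
  ${\Sr}\in\mathcal L$ is below $t_\pp$;
\item bisimilarity belongs to $\mathcal L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g(\R)$ be the least member of $\mathcal L$ containing $\R$. The function
$g$ is monotone. Since $\pp(g(\R))$ is in $\mathcal L$ and contains $\pp(\R)$,
it contains $g(\pp(\R))$. Thus $g$ is compatible, and
$f(\R)\subseteq f(g(\R))\subseteq g(\R)\subseteq t_\pp(\R)$. If $\mathcal B$ is
bisimilarity, then
$g(\mathcal B)=g(\pp(\mathcal B))\subseteq\pp(g(\mathcal B))$, whence
$g(\mathcal B)=\mathcal B$.
\end{proof}

Our families are defined by conditions $h(\Sr)\subseteq{\Sr}$ with $h$
monotone, and such conditions are preserved by intersections. The families are
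also stable under converse, so when checking stability under $\pp$ we need
only consider challenges from the left.

\section{The $\pi$-calculus}\label{s:pi}

Names $a,b,c,d$ are positive integers. Processes and labels are
\[
P::=0 \ \big|\ a(b).P \ \big|\ \bar ab.P \ \big|\ P|P \ \big|\ P+P
\ \big|\ \nu b\,P \ \big|\ {!P}
\qquad\quad
\mu::=\tau \ \big|\ ab \ \big|\ \bar ab \ \big|\ \bar a(b).
\]
We write $\nm(\mu)$ for the names of $\mu$. Its set of bound names $\bn(\mu)$
is $\{b\}$ if $\mu=\bar a(b)$, and is empty otherwise. Transitions are given by
the following rules and their symmetric versions.
\begin{gather*}
\bar ab.P\tp{\bar ab}P
\qquad
a(b).P\tp{ac}P\{c/b\}
\qquad
\frac{P\tp\mu P'}{P+Q\tp\mu P'}
\qquad
\frac{P\,|\,{!P}\tp\mu P'}{{!P}\tp\mu P'}
\\[1ex]
\textsc{res}\ \frac{P\tp\mu P'\quad b\notin\nm(\mu)}{\nu b\,P\tp\mu\nu b\,P'}
\qquad
\textsc{open}\ \frac{P\tp{\bar ab}P'\quad a\neq b\quad c\notin\fn(\nu b\,P)}
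  {\nu b\,P\tp{\bar a(c)}P'\{c/b\}}
\\[1ex]
\textsc{par}\ \frac{P\tp\mu P'\quad\bn(\mu)\cap\fn(Q)=\emptyset}
  {P|Q\tp\mu P'|Q}
\qquad
\textsc{comm}\ \frac{P\tp{\bar ab}P'\quad Q\tp{ab}Q'}{P|Q\tp\tau P'|Q'}
\\[1ex]
\textsc{close}\ \frac{P\tp{\bar a(b)}P'\quad Q\tp{ab}Q'\quad b\notin\fn(Q)}
  {P|Q\tp\tau\nu b\,(P'|Q')}
\end{gather*}
We use three standard facts about names, each a direct induction on
derivations (cf.~\cite[Section~1.4]{SW01}). Here $(b\;d)$ is the transposition
of $b$ and $d$.
\begin{itemize}
\item[(N1)] If $P\tp\mu P'$ and $\sigma$ is a permutation, then
  $P\sigma\tp{\mu\sigma}P'\sigma$.
\item[(N2)] If $P\tp\mu P'$, then $\fn(P')\subseteq\fn(P)\cup\nm(\mu)$. The
  subject of $\mu$ is free in $P$, and so is its object if $\mu$ is a free
  output.
\item[(N3)] If $P\tp{\bar a(b)}P'$, then $a\neq b$, and
  $P\tp{\bar a(d)}P'(b\;d)$ for all $d\notin\fn(P)$.
\end{itemize}
In (N1) and (N3) the height of the derivation is unchanged.

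The function $\ee$ on relations between processes is defined like $\pp$,
except that $P\tp\mu P'$ counts as a challenge to $Q$ only if
$\bn(\mu)\cap\fn(Q)=\emptyset$. \emph{Early bisimilarity} is its greatest fixed
point. Call a relation \emph{equivariant} if it is preserved by permutations of
names. By (N1), early bisimilarity is equivariant and $\ee$ preserves
equivariance.

The states of the first-order LTS are the pairs $(c,P)$ with $c\geq\fn(P)$. A
transition $P\tp\mu P'$ yields $(c,P)\tr\mu(c,P')$ if $\nm(\mu)\leq c$ and
$\bn(\mu)=\emptyset$, and yields $(c,P)\tr\mu(c+1,P')$ if $\mu$ is an input or
a bound output with object $c+1$. In these two cases we say that $\mu$ is
\emph{allowed at} $c$. The up-to functions are as follows.
\begin{itemize}
\item $\mathsf{isub}(\R)$ relates the states $(d,P\sigma)$ and $(d,Q\sigma)$
  whenever $(c,P)\R(c,Q)$ and $\sigma$ is injective on $\fn(P,Q)$. Bijective
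  substitution ($\sigma$ permutes $\{1,\dots,c\}$ and $d=c$), strengthening
  ($\sigma=\mathrm{id}$) and weakening ($\sigma=\mathrm{id}$ and $d\geq c$) are
  below $\mathsf{isub}$.
\item $\C_o,\C_\nu,\C_!,\C_|,\C_+$ apply, respectively, an output prefix, a
  restriction, replication, parallel composition and sum to both sides of
  related pairs, all counters being equal. For instance, $\C_|(\R)$ relates
  $(c,P_1|P_2)$ and $(c,Q_1|Q_2)$ if $(c,P_j)\R(c,Q_j)$ for $j=1,2$.
\item $\C_i(\R)$ relates the states $(d,a(b).P)$ and $(d,a(b).Q)$ if
  $(d+1,P\{c/b\})\R(d+1,Q\{c/b\})$ for all $c\leq d+1$.
\item $\C_{g+}\eqdef\bigcup_{n}\C_+^{\,n}\circ(\C_o\cup\C_i)$ builds guarded
  sums.
\end{itemize}

Call $\Sr$ \emph{uniform} if $\mathsf{isub}(\Sr)\subseteq{\Sr}$. An injection
on a finite set of names extends to a permutation. So $\Sr$ is uniform exactly
when there is an equivariant relation $\mathcal S^\circ$ on processes such
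that, for all $c\geq\fn(P,Q)$,
\[ (c,P)\Sr(c,Q)\quad\text{iff}\quad P\mathrel{\mathcal S^\circ}Q. \]

\begin{lemma}\label{l:counter}
If $\Sr$ is uniform, then so is $\pp(\Sr)$, and
$\pp(\Sr)^\circ=\ee(\mathcal S^\circ)$.
\end{lemma}
\begin{proof}
Let $c\geq\fn(P,Q)$. By definition, $\pp(\Sr)$ relates $(c,P)$ and $(c,Q)$ iff
$P$ and $Q$ match, in $\mathcal S^\circ$, each other's transitions whose labels
are allowed at $c$. These transitions are all challenges for $\ee$. It remains
to see that if they are matched, then so is any other challenge $P\tp\mu P'$.

By (N2), either $\mu=ab$ with $b>c+1$, or $\mu=\bar a(b)$ with
$b\notin\fn(Q)$. Let $\sigma$ swap $b$ and $c+1$. Then $Q\sigma=Q$, and
$P\tp{\mu\sigma}P'\sigma$ by (N1) or (N3) respectively. The label $\mu\sigma$
is allowed at $c$, so $Q$ matches this transition. Applying $\sigma$ to its
answer gives a match for $P\tp\mu P'$.
\end{proof}

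We can now work without counters. Call a relation $\T$ on processes
\emph{contextual} if it is equivariant, $\ee(\T)\subseteq{\T}$, and it obeys
these rules:
\begin{itemize}
\item \emph{Prefixes.} If $P\T Q$, then $\bar ab.P\T\bar ab.Q$. If
  $P\{c/b\}\T Q\{c/b\}$ for all $c$, then $a(b).P\T a(b).Q$.
\item \emph{Sums.} Two sums of the same shape are related if corresponding
  summands are related by an application of a prefix rule. In the strong case,
  $\T$ is moreover preserved by $+$.
\item \emph{Folding.} If $P\T(Q\,|\,{!Q})$, then $P\T{!Q}$; and symmetrically.
\item $\T$ is preserved by restriction, parallel composition and replication.
\end{itemize}

\begin{lemma}\label{l:pi}
If $\T$ is contextual, then so is $\ee(\T)$.
\end{lemma}
\begin{proof}
The relation $\ee(\T)$ is equivariant, and $\ee(\ee(\T))\subseteq\ee(\T)$ by
monotonicity. For each rule we assume that its premises hold in $\ee(\T)$,
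hence also in $\T$, and we match in $\T$ the challenges of its conclusion.

\emph{Prefixes and sums.} Firing a prefix is matched by firing the
corresponding prefix. In the strong case, a transition of an arbitrary summand
is matched by the corresponding summand.

\emph{Folding.} The processes ${!Q}$ and $Q\,|\,{!Q}$ have the same free names
and the same transitions. So they issue the same challenges, and their
non-empty answers reach the same processes. For an empty answer, use the
folding rule of $\T$.

\emph{Restriction.} Consider a challenge $\mu$ from $\nu b\,P$ to $\nu b\,Q$.
By $\alpha$-conversion and equivariance, assume $b\notin\nm(\mu)$. The challenge
comes from a transition of $P$ to some $P'$, which $Q$ matches, reaching $Q'$.
If the rule used is \textsc{res}, the answer lifts through $\nu b$, and
$\nu b\,P'\T\nu b\,Q'$. If it is \textsc{open}, with $\mu=\bar a(c)$, then
$c\notin\fn(P,Q)$. By (N1) and (N2), the answer lifts to one that reaches
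$Q'(b\;c)$, and $P'\{c/b\}=P'(b\;c)\T Q'(b\;c)$.

\emph{Parallel composition.} Write $P\preceq_hQ$ if $Q$ matches in $\T$ all
challenges from $P$ that have a derivation of height at most $h$. It suffices
to show:
\begin{equation}\label{e:par}
\text{if }P_j\T Q_j\text{ and }P_j\preceq_hQ_j\text{ for }j=1,2,
\text{ then }P_1|P_2\preceq_{h+1}Q_1|Q_2 .
\end{equation}
For \textsc{par}, run the answer to the premise beside the idle component. For
\textsc{comm} and \textsc{close}, interleave the silent steps of the two
answers, and synchronise their visible steps by the same rule. For
\textsc{close} we first make the transmitted name fresh for all four processes,
using (N1) and (N3); by (N2) the derivative is unchanged, and the side
condition holds in the answer. In each case the derivatives are related, as
$\T$ is preserved by parallel composition and restriction.

\emph{Replication.} Let $(P,Q)\in\ee(\T)$, so that $P\T Q$ and
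${!P}\T{!Q}$. We prove ${!P}\preceq_h{!Q}$ by induction on $h$, the case $h=0$
being vacuous. From ${!P}\preceq_h{!Q}$ and~\eqref{e:par} we get
$P\,|\,{!P}\preceq_{h+1}Q\,|\,{!Q}$. Every transition of ${!P}$ is derived from
one of $P\,|\,{!P}$, and answers transfer to ${!Q}$ as for folding. Hence
${!P}\preceq_{h+1}{!Q}$.
\end{proof}

\begin{theorem}
The functions $\mathsf{isub},\C_o,\C_i,\C_\nu,\C_!,\C_|,\C_{g+}$ are below
$t_\spp$ and $t_\wpp$, and $\C_+$ is below $t_\spp$. For $c\geq\fn(P,Q)$, the
processes $P$ and $Q$ are early bisimilar iff $(c,P)$ and $(c,Q)$ are
bisimilar, in both the strong and the weak case.
\end{theorem}
\begin{proof}
Let $\mathcal L$ consist of the uniform relations $\Sr$ with
$\mathcal S^\circ$ contextual. It is stable under intersections, which commute
with $(-)^\circ$, and under $\pp$, by Lemmas~\ref{l:counter} and~\ref{l:pi}.
Each listed function maps every member of $\mathcal L$ into itself. (For
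$\C_i$, the premise for a name $c>d+1$ follows from that for $d+1$ by
equivariance.) Lemma~\ref{l:crit} gives the first claim.

It also shows that bisimilarity $\mathcal B$ is uniform. Thus
$\mathcal B^\circ=\ee(\mathcal B^\circ)$ is contained in early bisimilarity.
Conversely, the pairs $((c,P),(c,Q))$ with $P$ and $Q$ early bisimilar form a
uniform relation, which is a bisimulation by Lemma~\ref{l:counter}.
\end{proof}

\section{Call-by-name $\lambda$-calculus}\label{s:cbn}

Terms are $M::=v\mid\lambda v.M\mid MM$, values are abstractions, and
evaluation contexts are $E::=[\cdot]\mid E\,M$. Reduction is
$E[(\lambda v.M)N]\mapsto E[M\{N/v\}]$.

We represent the numbered holes of contexts by reserved variables
$z_1,z_2,\dots$, \emph{which count as values}. A \emph{context of arity $n$} is
a term $C$ whose free variables are among $z_1,\dots,z_n$. As in~\cite{MPS21},
a context comes with its arity. We write $C\{M_1,\dots,M_n\}$ for the
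simultaneous substitution of $M_i$ for $z_i$, and use the same notation for
other syntactic objects.

A \emph{state} $x$ is a finite sequence of closed terms, all of which are values
except possibly the last; $|x|$ is its length. It is \emph{passive} if it
consists of values, and \emph{active} otherwise. We let $\Gamma,\Delta$ range
over sequences of closed values. A \emph{visible label of arity $n$} is a pair
$\alpha=(i,C)$, with $1\leq i\leq n$ and $C$ of arity $n$. The first-order LTS
is
\begin{equation}\label{e:lts}
\frac{M\mapsto M'}{(\Gamma,M)\to(\Gamma,M')}
\qquad\qquad
\frac{(\Gamma,\ \Gamma_i\,C\{\Gamma\})\to x'}{\Gamma\tr{i,C}x'}
\quad(C\text{ of arity }|\Gamma|).
\end{equation}
It is deterministic, in the following sense.
\begin{itemize}
\item[(D)] An active state has exactly one transition, which is silent and
  preserves the length. A passive state of length $n$ has exactly one
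  transition for each visible label of arity $n$, and no other. Such labels
  exist when $n\geq1$.
\end{itemize}

There are four up-to functions. Weakening $\mathsf w(\R)$ is the least relation
that contains $\R$ and relates $(\Gamma,M)$ to $(\Delta,N)$ whenever it relates
$(V,\Gamma,M)$ to $(W,\Delta,N)$. In the other three, the value $U$, the
context $C$ and the evaluation context $E$ have arity $|\Gamma|=|\Delta|$:
\begin{align*}
\mathsf{str}(\R)&\eqdef
 \{((\Gamma,U\{\Gamma\},M),\ (\Delta,U\{\Delta\},N)) : (\Gamma,M)\R(\Delta,N)\},\\
\C(\R)&\eqdef
 \{((\Gamma,C\{\Gamma\}),\ (\Delta,C\{\Delta\})) : \Gamma\R\Delta\},\\
\C_{\mathsf e}(\R)&\eqdef
 \{((\Gamma,E\{\Gamma\}[M]),\ (\Delta,E\{\Delta\}[N])) : (\Gamma,M)\R(\Delta,N)\}.
\end{align*}

\subsection{Observers}

\begin{definition}
An \emph{observer of arity $n$} is defined like a state, except that
$z_1,\dots,z_n$ may occur free in it. We let $\Theta$ range over sequences of
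possibly open values. An observer $O$ of arity $n\geq1$ is \emph{waiting} if
$O=(\Theta,E[z_n])$ and $z_n$ has no other occurrence in $O$. For a state $x$ of
length $n$, we set $O\ap x\eqdef O\{x\}$, provided that $x$ is passive or $O$
is waiting.
\end{definition}

Under this proviso $O\ap x$ is a state. The next lemma is the only point where
the proof of the up-to techniques analyses reductions.

\begin{lemma}\label{l:obs}
Let $O$ be an observer of arity $n$, and let $x,y$ range over states of
length~$n$.
\begin{enumerate}
\item If $O$ is waiting and $x\to x'$, then $O\ap x\to O\ap{x'}$.
\item If $O\ap x$ has a $\mu$-transition for some passive $x$, then one of the
  following holds.
  \begin{enumerate}
  \item \emph{Own step.} There is an observer $O'$ such that
    $O\ap y\tr\mu O'\ap y$ for all passive $y$.
  \item \emph{Call.} There are a visible label $\alpha$ of arity $n$ and a
    waiting observer $O'$ such that $O\ap y\tr\mu O'\ap{y'}$ whenever
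    $y\tr\alpha y'$.
  \end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
Item~1 holds because evaluation contexts preserve reduction.

For item~2, suppose first that $\mu=(i,C)$. Then $O$ is a sequence $\Theta$ of
values. Let $O_1\eqdef(\Theta,\ \Theta_i\,C\{\Theta\})$. By~\eqref{e:lts}, for
passive $y$, the $\mu$-derivative of $O\ap y$ is the $\tau$-derivative of
$O_1\ap y$. Replacing $O$ by $O_1$, we may therefore assume $\mu=\tau$.

The last term of $O$ is then not a value, so $O=(\Theta,E[V\,A])$, where $V$ is
an abstraction or a reserved variable. If $V=\lambda v.M$, then (a) holds with
$O'=(\Theta,E[M\{A/v\}])$. If $V=z_i$, then (b) holds with $\alpha=(i,A)$ and
$O'=(\Theta,E[z_{n+1}])$.
\end{proof}

\subsection{Closed relations}\label{ss:closed}

This subsection uses only (D) and Lemma~\ref{l:obs}. It will apply unchanged in
Section~\ref{s:cbv}.

\begin{definition}
A relation $\Sr$ on states is \emph{closed} if:
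\begin{itemize}
\item[(C1)] $\pp(\Sr)\subseteq{\Sr}$;
\item[(C2)] in the weak case: if $x\Rightarrow x'$, $y\Rightarrow y'$ and
  $x'\Sr y'$, then $x\Sr y$;
\item[(C3)] if $x\Sr y$, with $x$ and $y$ passive of length $n$, then
  $O\ap x\Sr O\ap y$ for every observer $O$ of arity $n$;
\item[(C4)] if $x\Sr y$, then $O_1\ap x\Sr O_2\ap y$ for all waiting observers
  $O_1,O_2$ of arities $|x|,|y|$, provided that $O_1=O_2$ when $|x|=|y|$.
\end{itemize}
\end{definition}

We allow two observers in (C4) only because functions such as $\mathsf w$ also
act on pairs of states of different lengths.

\begin{lemma}\label{l:settle}
Let $\Sr$ be closed, and let $(x,y)\in\pp(\Sr)$ with $x$ passive and non-empty.
Then $|x|=|y|$, and $y\Rightarrow y_0$ for a passive $y_0$ with
$(x,y_0)\in\spp(\Sr)$. In the strong case, $y_0=y$.
\end{lemma}
\begin{proof}
The state $x$ has a visible transition, which $y$ matches. By (D), $y$
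therefore reduces to a unique passive state $y_0$, and $|y|=|y_0|=|x|$. In the
strong case $y_0=y$, and we are done. In the weak case, $x$ and $y_0$ have the
same labels; let $x\tr\alpha x'$ and $y_0\tr\alpha y_1$. By (D), the answer of
$y$ has the form $y\Rightarrow y_0\tr\alpha y_1\Rightarrow y'$ with
$x'\Sr y'$. Hence $x'\Sr y_1$ by (C2).
\end{proof}

\begin{proposition}\label{p:closed}
If $\Sr$ is closed, then so is $\pp(\Sr)$.
\end{proposition}
\begin{proof}
(C1) follows from the monotonicity of $\pp$.

(C2) Let $x\Rightarrow x'$, $y\Rightarrow y'$ and $(x',y')\in\wpp(\Sr)$. If
$x\Rightarrow x'$ has no steps, then $y$ matches any challenge by moving to
$y'$ and answering from there. Otherwise the only challenge is the first step
$x\to x_1$ of that sequence, and $y$ stays idle: we have $x'\Sr y'$ by (C1), so
$x_1\Sr y$ by (C2).

(C3) Let $(x,y)\in\pp(\Sr)$, with $x$ and $y$ passive of the same length, and
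apply Lemma~\ref{l:obs}(2) to a challenge $\mu$ from $O\ap x$.
\begin{itemize}
\item \emph{Own step.} By (D), the challenge leads to $O'\ap x$. We answer with
  $O\ap y\tr\mu O'\ap y$. Since $x\Sr y$ by (C1), we have
  $O'\ap x\Sr O'\ap y$ by (C3).
\item \emph{Call.} By (D), the challenge leads to $O'\ap{x'}$, where
  $x\tr\alpha x'$. The passive state $y$ matches the latter transition by
  $y\tr\alpha y_1\Rightarrow y'$ with $x'\Sr y'$, without silent steps in the
  strong case. Using Lemma~\ref{l:obs}(1), we answer with
  $O\ap y\tr\mu O'\ap{y_1}\Rightarrow O'\ap{y'}$. We have
  $O'\ap{x'}\Sr O'\ap{y'}$ by (C4).
\end{itemize}

(C4) Let $(x,y)\in\pp(\Sr)$, and consider a challenge from $O_1\ap x$.
\begin{itemize}
\item Suppose $x$ is active, with $x\to x'$. By Lemma~\ref{l:obs}(1) and (D),
  the challenge is $O_1\ap x\to O_1\ap{x'}$. The state $y$ matches $x\to x'$,
  reaching some $y'$. Its answer lifts step by step through $O_2$, and
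  $O_1\ap{x'}\Sr O_2\ap{y'}$ by (C4).
\item Suppose $x$ is passive. It is non-empty, since $O_1$ is waiting.
  Lemma~\ref{l:settle} gives $|x|=|y|$, so $O_1=O_2$, and a passive $y_0$ with
  $(x,y_0)\in\spp(\Sr)\subseteq\pp(\Sr)$. We have just proved (C3) for
  $\pp(\Sr)$, so $O_2\ap{y_0}$ matches the challenge. So does $O_2\ap y$,
  because $O_2\ap y\Rightarrow O_2\ap{y_0}$, with equality in the strong case.
  \qedhere
\end{itemize}
\end{proof}

By Lemma~\ref{l:crit}, bisimilarity is closed, and a monotone function is below
the companion as soon as it maps each closed relation into itself.

\subsection{Up-to techniques and full abstraction}

\begin{theorem}\label{t:cbn}
The functions $\mathsf w,\mathsf{str},\C,\C_{\mathsf e}$ are below $t_\spp$ and
$t_\wpp$.
\end{theorem}
\begin{proof}
Each function acts on a state of length $n$ through an observer, repeatedly in
the case of $\mathsf w$:
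\[
\begin{array}{ll@{\qquad\qquad}ll}
\C: & (z_1,\dots,z_n,C) & \mathsf w: & (z_2,\dots,z_n)\\
\C_{\mathsf e}: & (z_1,\dots,z_{n-1},E[z_n]) &
\mathsf{str}: & (z_1,\dots,z_{n-1},U,z_n).
\end{array}
\]
The observers for $\mathsf w$, $\C_{\mathsf e}$ and $\mathsf{str}$ are waiting.
So these functions map closed relations into themselves by (C4), and $\C$ does
so by (C3).
\end{proof}

An \emph{environment} $\mathcal E$ is a relation on closed values, and
$\mathcal E^\star$ is its closure under contexts. An \emph{environmental
bisimulation}~\cite{SKS07} is a set $\mathcal X$ of environments and of triples
$(\mathcal E,M,N)$, with $M,N$ closed, such that:
\begin{enumerate}
\item if $(\mathcal E,M,N)\in\mathcal X$, then the following hold, together with
  their symmetric versions:
  \begin{enumerate}
  \item if $M\mapsto M'$, then $N\mapsto^*N'$ with
    $(\mathcal E,M',N')\in\mathcal X$;
  \item if $M$ is a value, then $N\mapsto^*W$ for a value $W$ with
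    $\mathcal E\cup\{(M,W)\}\in\mathcal X$;
  \end{enumerate}
\item if $(\lambda v.M,\lambda v.N)\in\mathcal E\in\mathcal X$ and
  $(A,B)\in\mathcal E^\star$, then
  $(\mathcal E,M\{A/v\},N\{B/v\})\in\mathcal X$.
\end{enumerate}
In the strong version, $N$ makes one step in~1(a) and none in~1(b).
\emph{Environmental bisimilarity} is the largest environmental bisimulation.
The finite environments are the relations
$\Gamma\cdot\Delta\eqdef\{(\Gamma_i,\Delta_i)\}_i$ with $|\Gamma|=|\Delta|$, and
$(\Gamma\cdot\Delta)^\star$ consists of the pairs $(C\{\Gamma\},C\{\Delta\})$.
Thus clause~2 for $\Gamma\cdot\Delta$ compares exactly the $\alpha$-derivatives
of $\Gamma$ and $\Delta$, for all $\alpha$.

\begin{theorem}
Let $|\Gamma|=|\Delta|$. In both the strong and the weak case, environmental
bisimilarity contains $(\Gamma\cdot\Delta,M,N)$ iff $(\Gamma,M)$ and
$(\Delta,N)$ are bisimilar, and it contains $\Gamma\cdot\Delta$ iff $\Gamma$ and
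$\Delta$ are bisimilar.
\end{theorem}
\begin{proof}
($\Rightarrow$) Given an environmental bisimulation $\mathcal X$, relate
$(\Gamma,M)$ to $(\Delta,N)$ if $(\Gamma\cdot\Delta,M,N)\in\mathcal X$, and
$\Gamma$ to $\Delta$ if $\Gamma\cdot\Delta\in\mathcal X$. This is a
bisimulation. For a pair of the second kind, challenges are matched by
clause~2. For a pair of the first kind, silent challenges are matched by~1(a).
If the challenge is visible, then $M$ is a value, and 1(b) takes us to a pair
of the second kind, where it is matched.

($\Leftarrow$) Let $\mathcal X$ consist of the triples
$(\Gamma\cdot\Delta,M,N)$ with $(\Gamma,M)$ bisimilar to $(\Delta,N)$, and the
environments $\Gamma\cdot\Delta$ with $\Gamma$ bisimilar to $\Delta$.
Clause~1(a) is the bisimulation clause for $\tau$. Clauses~1(b) and~2 follow
from Lemma~\ref{l:settle} for bisimilarity, with $x=(\Gamma,M)$ and $x=\Gamma$
respectively; clause~2 is vacuous if $\Gamma$ is empty.
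\end{proof}

\section{Imperative call-by-value $\lambda$-calculus}\label{s:cbv}

The syntax is now as follows, where $\nu\ell$ binds the location $\ell$:
\[
M::=v\mid MM\mid\nu\ell\,M\mid V
\qquad
V::=\lambda v.M\mid\get_\ell\mid\set_\ell
\qquad
E::=[\cdot]\mid E\,V\mid M\,E .
\]
A \emph{store} is a finite map from locations to values. With
$I\eqdef\lambda v.v$, reduction is the closure under evaluation contexts of
\begin{align*}
(s;(\lambda v.M)V)&\mapsto(s;M\{V/v\}) &
(s;\nu\ell\,M)&\mapsto(s[\ell\mapsto I];M)\quad(\ell\notin\mathrm{dom}\,s)\\
(s;\get_\ell V)&\mapsto(s;s(\ell)) &
(s;\set_\ell V)&\mapsto(s[\ell\mapsto V];I).
\end{align*}
A state consists of a store $s$ of closed values and a sequence as before, all
free locations of both being in $\mathrm{dom}\,s$. The reserved variables
again count as values. A term is \emph{location-free} if it has no free
location.

The silent transitions are $(s;\Gamma,M)\to(s';\Gamma,M')$ for
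$(s;M)\mapsto(s';M')$. A visible label of arity $n$ is a tuple
$\alpha=(i,C,D_1,\dots,D_k)$, where $1\leq i\leq n$, $k\geq0$, and
$C,D_1,\dots,D_k$ are location-free values of arity $n+2k$. For
$|\Gamma|=n$ and fresh $\ell_1,\dots,\ell_k$, let
\[
G\eqdef(\get_{\ell_1},\set_{\ell_1},\dots,\get_{\ell_k},\set_{\ell_k}).
\]
The rule for visible transitions is
\begin{equation}\label{e:lts:store}
\frac{\big(s\uplus(\ell_j\mapsto D_j\{\Gamma,G\})_j\,;\
  \Gamma,\ G,\ \Gamma_i\,C\{\Gamma,G\}\big)\to x'}{(s;\Gamma)\tr\alpha x'}\,.
\end{equation}

The functions $\mathsf w,\mathsf{str},\C,\C_{\mathsf e}$ are defined as before,
with location-free contexts, and leave the stores unchanged. The fifth
function, $\mathsf{store}$, applies to both sides of a related pair the map
\[
(s;\Gamma,M)\ \longmapsto\
\big(s\uplus(\ell_j\mapsto D_j\{\Gamma,G\})_j\,;\ \Gamma,G,M\big),
\]
for any location-free values $D_j$ and any locations $\ell_j$ fresh for both
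sides.

Labels are location-free, so permuting the locations of a state does not affect
its labels, and only permutes the locations of its derivatives. Hence $\pp$ and
intersections preserve the property that a relation is invariant under
permuting the locations of either side. We add this property to the definition
of closed relations. We may then treat states up to renaming of locations, and
(D) holds, because a closed term that is not a value decomposes uniquely into
an evaluation context and a redex.

An observer is, as before, a state in which $z_1,\dots,z_n$ may occur free. It
thus has \emph{its own store} $r$, whose domain contains all its free locations,
and whose values may mention the $z_i$. It is waiting if it has the form
$(r;\Theta,E[z_n])$ with no other occurrence of $z_n$, including in $r$. For
$O=(r;\vec N)$ and $x=(s;\vec M)$, with locations renamed apart and the same
proviso as before, we set
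\[ O\ap x\eqdef\big(s\uplus r\{\vec M\}\,;\ \vec N\{\vec M\}\big). \]

\begin{lemma}\label{l:obs:store}
Lemma~\ref{l:obs} holds for the imperative calculus.
\end{lemma}
\begin{proof}
Item~1 holds because reduction is preserved by evaluation contexts and by the
addition of a disjoint store.

For item~2, if $\mu=(i,C,D_1,\dots,D_k)$ then $O=(r;\Theta)$.
By~\eqref{e:lts:store}, we may replace $\mu$ by $\tau$ and $O$ by
\[
\big(r\uplus(\ell_j\mapsto D_j\{\Theta,G\})_j\,;\
  \Theta,\ G,\ \Theta_i\,C\{\Theta,G\}\big).
\]
So let $\mu=\tau$. Then $O=(r;\Theta,E[K])$, where $K$ is $\nu\ell\,M$ or an
application $V\,A$ of two values. Unless $K=z_i\,A$, a reduction rule applies
to $O$ itself, since any location that $K$ reads or writes is in
$\mathrm{dom}\,r$. Let $O'$ be the result. This step commutes with substituting
closed values for the reserved variables, and with adding a disjoint store.
Hence (a) holds.

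If $K=z_i\,A$, the observer passes its whole store in the label of the call.
Write $r=(\ell_j\mapsto U_j)_{j\leq m}$, and let $G$ now list
$\get_{\ell_j},\set_{\ell_j}$ for these locations. For any part $X$ of $O$, let
$X^\bullet$ be obtained by replacing $\get_{\ell_j}$ with $z_{n+2j-1}$ and
$\set_{\ell_j}$ with $z_{n+2j}$, for each $j$. This preserves values and
evaluation contexts, $X^\bullet$ is location-free, and
$X^\bullet\{\Gamma,G\}=X\{\Gamma\}$. Take
\[
\alpha\eqdef(i,A^\bullet,U_1^\bullet,\dots,U_m^\bullet),
\qquad
O'\eqdef(\emptyset;\ \Theta^\bullet,\ E^\bullet[z_{n+2m+1}]).
\]
Let $y=(s;\Gamma)\tr\alpha y'$. Choosing $\ell_1,\dots,\ell_m$ as the fresh
locations in~\eqref{e:lts:store}, we have $y'=(s';\Gamma,G,M')$, where
$(s\uplus r\{\Gamma\};\ \Gamma_i\,A\{\Gamma\})\mapsto(s';M')$. Therefore
\[
O\ap y=\big(s\uplus r\{\Gamma\};\ \Theta\{\Gamma\},\
  E\{\Gamma\}[\Gamma_i\,A\{\Gamma\}]\big)
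\ \to\ \big(s';\ \Theta\{\Gamma\},\ E\{\Gamma\}[M']\big)=O'\ap{y'},
\]
which is (b).
\end{proof}

\begin{theorem}
The functions $\mathsf w,\mathsf{str},\C,\C_{\mathsf e},\mathsf{store}$ are
below $t_\spp$ and $t_\wpp$.
\end{theorem}
\begin{proof}
By (D) and Lemma~\ref{l:obs:store}, Section~\ref{ss:closed} applies. The first
four functions act through the observers of Theorem~\ref{t:cbn}, with empty
stores. The function $\mathsf{store}$ acts through the waiting observer
\[
\big((\ell_j\mapsto D_j\{z_1,\dots,z_{n-1},G\})_j\,;\
  z_1,\dots,z_{n-1},\ G,\ z_n\big).\qedhere
\]
\end{proof}

\begin{remark}
When a context allocates a private location, the proof in~\cite{MPS21} relates
the derivatives by $\mathsf w\circ\C\circ\mathsf{store}$. When a location added
by $\mathsf{store}$ is read or written, it uses
$\C\circ\mathsf{store}\circ t_\pp$. Here all of these are own steps of an
observer, and none needs separate treatment.
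\end{remark}

Write $x{\Downarrow}$ if $x$ reduces to a passive state. \emph{Contextual
equivalence} $(s;M)\equiv(u;N)$ holds when, for all closed location-free
evaluation contexts $E$, we have $(s;E[M]){\Downarrow}$ iff
$(u;E[N]){\Downarrow}$. For values, \cite{MPS21} quantifies instead over all
location-free contexts of arity~1. The next theorem holds for both definitions.

\begin{theorem}
$(s;M)\equiv(u;N)$ iff $(s;M)\approx(u;N)$.
\end{theorem}
\begin{proof}
($\Leftarrow$) Weak bisimilarity is closed. So it is preserved by the observers
$(\emptyset;E[z_1])$ and, on values, by all observers $(\emptyset;C)$. By (D), a
non-empty state converges iff it has a weak visible transition, and this
property is invariant under $\approx$.

($\Rightarrow$) A \emph{test} is a waiting observer of the form
$(\emptyset;E[z_n])$. For states of the same length $n\geq1$, write $x\simeq y$
if, for all tests $T$ of arity $n$, we have $T\ap x{\Downarrow}$ iff
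$T\ap y{\Downarrow}$. Either form of $\equiv$ is contained in $\simeq$, so it
suffices to show that the symmetric relation $\simeq$ is a weak bisimulation.

By (D) and item~1 of Lemma~\ref{l:obs:store}, silent steps do not change the
outcome of a test. A silent challenge is therefore matched by staying idle.
Now let $x\simeq y$ and $x\tr\alpha x'$, with $\alpha=(i,C,D_1,\dots,D_k)$. The
test $(\emptyset;z_n)$ shows that $y\Rightarrow y_0$ for a passive $y_0$. Then
$x\simeq y_0$, and $y_0\tr\alpha y'$ for some $y'$. We show $x'\simeq y'$.

Let $T=(\emptyset;E[z_{n+2k+1}])$ be a test. Writing $M;N$ for
$(\lambda v'.N)M$ with $v'$ fresh, define
\begin{align*}
K&\eqdef\big(\set_{\ell_1}D_1;\ \dots;\ \set_{\ell_k}D_k;\ E[z_i\,C]\big)
  \{z_1,\dots,z_{n-1},v,G\},\\
T'&\eqdef\big(\emptyset;\ (\lambda v.\nu\ell_1\dots\nu\ell_k\,K)\,z_n\big).
\end{align*}
On a passive state, the test $T'$ binds the last value to $v$, allocates and
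initialises the $\ell_j$, and then performs under $E$ the reduction in the
premise of~\eqref{e:lts:store}. Thus $T'\ap x\Rightarrow T\ap{x'}$ and
$T'\ap{y_0}\Rightarrow T\ap{y'}$. From $x\simeq y_0$ and (D), we conclude that
$T\ap{x'}{\Downarrow}$ iff $T\ap{y'}{\Downarrow}$.
\end{proof}

\section{Conclusions}

We have proved the full abstraction and up-to results of~\cite{MPS21} for its
three languages. The corresponding congruence properties come with them, since
bisimilarity belongs to each of the families to which we applied
Lemma~\ref{l:crit}. The applications in that paper, namely its rewriting lemmas
and its worked example, rely on these results and have not been revisited.

For the $\lambda$-calculi, the proof of the up-to techniques depends on the
language only through determinism and the two-case description of the steps of
an observer. It also validates any other technique given by an observer, such
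as permuting or duplicating the values of the environment. We have not examined
whether the same description extends to control operators, where a tested term
can capture the evaluation context of a waiting observer.

\end{document}
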